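# Cohomological rigidity of quasitoric manifolds over flag 3-polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that 6-dimensional quasitoric manifolds over flag simple 3-polytopes are strongly cohomologically rigid: every isomorphism of their integral cohomology rings is induced by a diffeomorphism. This removes the condition on 4-belts from the rigidity theorem for Pogorelov polytopes. In particular, the result covers all smooth complete toric threefolds with flag fans. We show that the cohomology ring determines a canonical decomposition of the polytope along 4-belts, and we use this decomposition to recover the first Pontryagin class.

## 1. Introduction

How much of a closed manifold is recorded in its integral cohomology ring? A family of manifolds is *cohomologically rigid* if the ring determines the diffeomorphism type within the family. It is *strongly cohomologically rigid* if every graded ring isomorphism is induced by a diffeomorphism.

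Buchstaber, Erokhovets, Masuda, Panov and Park [2, Theorem 5.2] proved rigidity for quasitoric manifolds over Pogorelov polytopes, that is, flag simple 3-polytopes without 4-belts. We drop the condition on 4-belts: *quasitoric manifolds over arbitrary flag 3-polytopes are strongly cohomologically rigid* (Theorem 5.7).

The Pogorelov class carries no projective toric manifolds [2, §5], whereas the flag class carries many. It contains every toric threefold obtained from a Bott manifold by blowing up invariant curves, and barycentric subdivision turns any smooth complete fan into a flag one. The dimension cannot be raised: Fu, Gong, Ivanov and Li [11] showed that rigidity fails over the $d$-cube for every $d\ge4$.

Some cases with 4-belts were known. Hasui [12] settled the 3-cube, and we use his theorem for that one polytope. Choi and Park [5] studied projective bundles over toric surfaces. Erokhovets [7] treated ideal almost Pogorelov polytopes, with characteristic functions pulled back from the linear model. Fan, Ma and Wang [10] extended the Pogorelov case to higher dimensions under a separable circuit condition, which excludes 4-belts.

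In [2] a ring isomorphism is shown to permute the classes of the characteristic submanifolds up to sign. This fails in the presence of 4-belts, so we prove instead that the first Pontryagin class is preserved (Theorem 5.6). We cut the polytope along 4-belts, in essentially the way introduced by Erokhovets [8]. To show that the ring remembers the pieces, we lift its quadratic relations to the face ring of the second polytope. This is a first-order deformation calculation, in the spirit of [1]. The use of annihilators to recognise generators goes back to [9], and the use of the Tor-algebra to [4]. The difference of the two Pontryagin classes then splits into contributions of the pieces. These either vanish or are sums of signature defects of lens spaces, and the defects cancel.

Polytopes with 3-belts are not treated here.

## 2. Preliminaries

General references are [3] and [6].

### 2.1. Flag spheres

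Let $K$ be the triangulated sphere dual to a flag simple 3-polytope $P$. We identify a set of vertices with the full subcomplex it spans. Links of vertices are chordless cycles of length at least 4. By Alexander duality, the complement of a proper subset $U$ is connected if and only if $H^1(U)=0$. We write $\operatorname{st}U$ for $U$ together with all its neighbours.

A *nonedge* is a pair of distinct nonadjacent vertices. A *belt* always means a 4-belt, that is, a chordless 4-cycle $\beta$. The two components $X,Y$ of $K\setminus\beta$ are its *sides*, and its two nonedges are its *diagonals*. If a nonedge is not a diagonal of any belt, its common neighbours form a simplex, possibly empty.

### 2.2. Quasitoric manifolds

Let $M$ be an omnioriented quasitoric manifold over $P$, with characteristic vectors $\lambda_i\in\mathbb Z^3$ and characteristic submanifolds $M_i$ dual to classes $v_i$. The sign of any pair $(\lambda_i,v_i)$ may be changed. The ring $H^*(M;\mathbb Z)$ is the face ring $\mathbb Z[K]$ modulo the forms $\sum\theta(\lambda_i)v_i$, where $\theta$ is linear, and
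$$p_1(M)=\sum_i v_i^2 .$$

Put $A=H^*(M;\mathbb Q)$ and $V=H^2(M;\mathbb Q)$. An element of $V$ is a function on the vertices, taken modulo the *linear functions* $i\mapsto\theta(\lambda_i)$. The dual space $H=H_2(M;\mathbb Q)$ consists of the relations $\sum h_i\lambda_i=0$, with $v_i(h)=h_i$. We identify $H^4(M;\mathbb Q)$ with $H$. The group $G=\operatorname{Hom}(H^2(M;\mathbb Z),\mathbb R/\mathbb Z)$ consists of the relations with coefficients in $\mathbb R/\mathbb Z$.

For $U\subset K$, let $V_U$ be the span of the $v_i$ with $i\in U$. Let $H(U)$ and $G(U)$ consist of the relations supported on $U$. Both are zero when $U$ is a simplex. A class vanishes on $H(U)$ exactly when it is linear on $U$.

For an edge $ij$, the class $v_iv_j$ spans $H(\operatorname{st}i\cap\operatorname{st}j)$. Moreover $v_iV=H(\operatorname{st}i)=H_2(M_i;\mathbb Q)$, so $xv_i=0$ exactly when $x$ is linear on $\operatorname{st}i$. We regard $q\in\operatorname{Sym}^2V$ both as a class in $A$ and as a quadratic form on $H$. The number $qv_i$ is then the trace of $q|_{H(\operatorname{st}i)}$ with respect to the intersection form of $M_i$.

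**Lemma 2.1.**

(a) *If $K\setminus U$ contains a triangle, the $v_i$ with $i\in U$ are part of a basis of $H^2(M;\mathbb Z)$.*

(b) *If $U$ is nonempty and connected, the annihilator of $V_U$ in $V$ is $V_{K\setminus\operatorname{st}U}$.*

(c) *Let $\beta$ be a belt with sides $X,Y$. If $\lambda(\beta)$ has rank 3, then $V_X\cap V_Y=0$. Otherwise $V_X\cap V_Y$ is a line $\mathbb Qf$ annihilating $V_X+V_Y$. In that case the form $fxx'$ on the plane $V/(V_X+V_Y)=H(\beta)^*$ is nondegenerate, and the $v_i$ with $i\in\beta$ are primitive in this plane.*

*Proof.* Part (a) is the unimodularity of $\lambda$. Part (b) holds because the stars of adjacent vertices share a triangle.

In (c), a relation between $V_X$ and $V_Y$ comes from a linear function vanishing on $\beta$. In rank 2, $\lambda|_\beta$ defines a quasitoric 4-manifold over a quadrangle, whose second cohomology is the plane in question. The form $fxx'$ vanishes on the diagonals of $\beta$ and not on its edges. It is therefore a nonzero multiple of the intersection form. ∎

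### 2.3. Quadratic relations

We write $\odot$ for the product in $\operatorname{Sym}V$ when it must be distinguished from the product in $A$. The elements $e_{ij}=v_i\odot v_j$, for nonedges $ij$, form a basis of
$$E=\ker(\operatorname{Sym}^2V\to A)$$
and of its integral lattice. Let $w_{ij}\in E^*$ be the dual basis.

For a side $X$ of a belt $\beta$, let $E_X$ be spanned by the $e_{ij}$ with $i\in X$. The disc $Y\cup\beta$ is Cohen–Macaulay, so its nonedges remain independent in $\operatorname{Sym}^2(V/V_X)$. Hence
$$E_X=E\cap(V_X\odot V).\tag{2.1}$$

The algebra $\operatorname{Tor}_{\operatorname{Sym}V}(A,\mathbb Q)$ is the cohomology of the moment-angle manifold of $P$, and $E$ is its part of degree 3. In this algebra, $e_\gamma e_\delta\neq0$ exactly when $\gamma,\delta$ are the two diagonals of a belt, and the products for different belts are independent [2, §§2.9, 2.10, 4]. Thus the subspace
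$$W=\langle\, w_\gamma\wedge w_\delta:\ \gamma,\delta\text{ are the diagonals of a belt}\,\rangle\subset\Lambda^2E^*$$
depends only on the ring.

### 2.4. Signature defects

For faithful characters $\chi,\chi'\colon\Gamma\to\mathbb R/\mathbb Z$ of a finite group, put
$$t(\Gamma;\chi,\chi')=\sum_{g\ne0}\cot\pi\chi(g)\,\cot\pi\chi'(g).$$

Let $\rho_1,\dots,\rho_p\in\mathbb Z^2$ be a cyclic sequence of primitive vectors with $d_j=\det(\rho_j,\rho_{j+1})\ne0$. It defines a 4-dimensional torus orbifold. Its characteristic classes $\bar v_j$ satisfy the usual linear relations, and the $j$th vertex contributes $1/d_j$ to $\langle\bar v_j,\bar v_{j+1}\rangle$. Other pairs of distinct classes are orthogonal.

The signature theorem for orbifolds [13, 15] states that
$$\sum_j\langle\bar v_j,\bar v_j\rangle=3\sigma+3\sum_j t_j/d_j.\tag{2.2}$$
Here $\sigma$ is the signature, and $t_j$ is formed from the group of $\mathbb R/\mathbb Z$-relations between $\rho_j,\rho_{j+1}$ and its two coordinates.

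## 3. Flag 3-polytopes and their 4-belts

Until Theorem 5.6 we assume that $K$ is not the octahedron.

Call a belt with sides $X,Y$ *uncrossed* if no pair $x\in X$, $y\in Y$ is a diagonal of a belt. Every other belt then lies in $X\cup\beta$ or in $Y\cup\beta$. So the uncrossed belts cut $K$ into *pieces*, which are the vertices of a tree whose edges are these belts. The pieces containing a given vertex of $K$ form a subtree.

A piece has the form $R=K\setminus\bigcup_jX_j$. The *holes* $X_j$ are pairwise nonadjacent sides of uncrossed belts $\beta_j\subset R$. We write $Y_j$ for the other side of $\beta_j$.

**Lemma 3.1.** *Every piece $R$ is of exactly one of the following kinds.*

(a) Prismatic. *Here $R=b\cup C$, where $b=\{n,s\}$ is a diagonal of at least two belts and $C$ is the set of its $k\geq3$ common neighbours. The paths $ncs$, $c\in C$, cut the sphere into $k$ lunes. Each lune is either* thin, *that is, a union of two triangles, or a hole together with its belt.*

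(b) A star. *Here $R$ is the star of a vertex of degree 4 and has one hole. The adjacent piece is rigid.*

(c) Rigid. *Every belt in $R$ is one of the $\beta_j$, and no vertex of $Y_j$ is adjacent to both ends of a diagonal of $\beta_j$.*

*Proof.* Let $b$ be a diagonal of at least two belts, and let $c,d\in C$ bound a lune. If $c,d$ are adjacent, the lune is thin by flagness. Otherwise it is bounded by a belt.

If that belt were crossed, some vertex $y$ outside the lune would be adjacent to $c$ and $d$. The path $cyd$ meets every other path from $n$ to $s$ through $C$. So $C=\{c,y,d\}$, and $b$ would be a diagonal of only one belt. Thus the belt is uncrossed. Every nonedge in $b\cup C$ is a diagonal, so no uncrossed belt separates $b\cup C$. Hence $b\cup C$ is a piece.

A crossed belt has a diagonal shared with another belt, so it lies in a prismatic piece. In any other piece $R$, therefore, every belt bounds a hole. Suppose $y\in Y_j$ is adjacent to both ends of a diagonal of $\beta_j$. As $R$ is not prismatic, this diagonal belongs to only one belt. So $y$ is adjacent to all of $\beta_j$, and $R=\operatorname{st}y$.

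The piece adjacent to $\operatorname{st}y$ is not prismatic, since $y$ would belong to its set $C$. It is not a star, since $K$ is not the octahedron. The three kinds are clearly exclusive. ∎

In a rigid piece, distinct belts $\beta_j$ have no common diagonal. Also, if $i\in R$ and $il$ is a diagonal, then $i\in\beta_j$ and $l\in X_j\cup\beta_j$ for some $j$.

In a prismatic piece we call $n,s$ the *poles* and the elements of $C$ the *corners*. We write $\ell$ for the vertex set of a closed lune and $\partial\ell$ for its four boundary vertices. The piece has *type I* if $\lambda_n,\lambda_s$ are independent, and *type II* if $\lambda_n=\pm\lambda_s$.

**Lemma 3.2.** *Let $\ell,m$ be the lunes at a corner $c$. Suppose $q\in\operatorname{Sym}^2V$ vanishes on $H(\ell\cap\operatorname{st}c)$ and on $H(m\cap\operatorname{st}c)$, and has $H(b\cup c)$ in its kernel. Then $qv_c=0$.*

*Proof.* The two subspaces have bases $v_cv_j$, where $j$ runs over the two arcs obtained by deleting $b$ from the link of $c$. So they are orthogonal in $H_2(M_c)$, and their dimensions add up to $\dim H_2(M_c)$. Their intersection is $H(b\cup c)$.

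If this intersection is zero, the trace of $q$ is the sum of its traces on the two subspaces. Otherwise it is an isotropic line $\mathbb Qh$, the two subspaces span $h^\perp$, and the trace may be computed on $h^\perp/\mathbb Qh$. In both cases it is zero. ∎

Let $V^0$ consist of the classes that are linear on each lune. Such a class $\omega$ annihilates the holes, and $\omega v_c\in H(b\cup c)$ for each corner $c$. The product $\omega v_c$ is zero exactly when the linear functions on the two lunes at $c$ agree. It follows that
$$V^0V^0\subset H(b).\tag{3.1}$$

## 4. Cohomological rigidity of the pieces

Let $M'$ be a second quasitoric 6-manifold, and identify $H^*(M';\mathbb Z)$ with $H^*(M;\mathbb Z)$ by a graded ring isomorphism. Orient $M'$ accordingly, and mark its data with primes. The minimal relations of the ring correspond to the missing faces. So $K'$ is flag, and it has as many vertices as $K$.

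### 4.1. Lifting the relations

The face ring $\mathbb Q[K']$ is free over $\operatorname{Sym}\Theta$, where $\Theta$ is the space of linear functions on $K'$. Its quotient by the ideal $(\Theta)$ is $A$. Two functions on $K'$ have zero product in $\mathbb Q[K']$ exactly when their supports are disjoint and nonadjacent.

Choose functions $\tilde v_i$ on $K'$ representing the $v_i$. For a nonedge $il$ of $K$, the product $\tilde v_i\tilde v_l$ lies in $(\Theta)$. Let $\delta_{il}\in\Theta\otimes V$ be its class modulo $(\Theta)^2$. Then
$$v_k\delta_{il}=v_l\delta_{ik}\qquad(k,l\notin\operatorname{st}i).\tag{4.1}$$

If $kl$ is an edge, both sides are supported on $\operatorname{st}k\cap\operatorname{st}l$. So they equal $\xi_i(kl)\,v_kv_l$ for some $\xi_i(kl)\in\Theta$. Multiplying by a third class shows that $\xi_i$ is constant on the edges of any triangle disjoint from $\operatorname{st}i$.

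If the nonedge $il$ is not a diagonal, the part of the link of $l$ outside $\operatorname{st}i$ is nonempty and connected. Then $\xi_i$ takes a single value on the edges at $l$ where it is defined. Subtracting $\xi\in\Theta$ from $\tilde v_i$ subtracts $\xi$ from $\xi_i$ and does not affect the other $\xi_l$.

**Lemma 4.1.**

(a) *Let $il$ be a nonedge that is not a diagonal. If $\xi_i$ vanishes at $l$ and $\xi_l$ vanishes at $i$, then $\delta_{il}=0$.*

(b) *Let $il$ be a diagonal of a belt $\beta_j$ of a rigid piece. If $\xi_i$ vanishes on the edges from $l$ to $Y_j$, and $\xi_l$ on those from $i$ to $Y_j$, then $\delta_{il}\in\Theta\otimes V_{X_j}$.*

*Proof.* In (a), let $U$ be obtained from $K$ by deleting $i$, $l$ and their common neighbours. It is connected by Alexander duality, and $\operatorname{st}U=K$. In (b), let $U=Y_j$.

Take $k\in U$. If $k$ is adjacent to $i$ or $l$, then $v_k\delta_{il}=0$ by hypothesis. Otherwise (4.1) shows that $v_k\delta_{il}$ is supported on the common neighbours of $i,l,k$. In both cases these form a simplex, so again $v_k\delta_{il}=0$. Now apply Lemma 2.1(b). ∎

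If $\delta_{il}=0$, then $\tilde v_i\tilde v_l=g$ for some $g\in\operatorname{Sym}^2\Theta$. We have two ways to conclude that $g=0$.

(i) It suffices that one factor vanish on a triangle on which the identity holds.

(ii) It suffices that also $\tilde v_i\tilde v_k=g'\in\operatorname{Sym}^2\Theta$ for another $k\notin\operatorname{st}i$. Indeed, then $g\tilde v_k=g'\tilde v_l$, while $v_k,v_l$ are independent and $\mathbb Q[K']$ is free over $\operatorname{Sym}\Theta$.

### 4.2. Belts and rigid pieces

**Proposition 4.2.** *There is a bijection $\beta\mapsto\beta'$ between the uncrossed belts of $K$ and $K'$ such that $V_X=V'_{X'}$ and $V_Y=V'_{Y'}$. It induces an isomorphism $R\mapsto R'$ of the trees of pieces, and $|R|=|R'|$.*

*Proof.* The sides $X,Y$ are connected and no pair in $X\times Y$ is a diagonal. So we can choose the lifts so that $\xi_i$ vanishes at $l$ and $\xi_l$ at $i$ for all $i\in X$, $l\in Y$. One side has at least two vertices. Lemma 4.1(a) and (ii) therefore give $\tilde v_i\tilde v_l=0$.

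Let $X'$ and $Y'$ be the unions of the supports of the lifts for $X$ and for $Y$. They are disjoint and nonadjacent, so
$$V_X\subset V'_{X'}\subset\operatorname{Ann}V_Y=V_X,$$
and likewise for $Y$. By Lemma 2.1(a), $|X'|=|X|$ and $|Y'|=|Y|$. The four remaining vertices separate $K'$, so they form a belt $\beta'$ with sides $X',Y'$. A belt is uncrossed exactly when $W$ contracts to zero with $V_X\odot V_Y\subset E$. Thus $\beta'$ is uncrossed.

If $|Y|\ge2$, then $X=\{i:v_i\in V_X\}$ by Lemma 2.1(a). So the pair $V_X,V_Y$ determines the belt, and by symmetry we get a bijection. Finally, two distinct sides $X_1,X_2$ span discs with disjoint interiors exactly when $V_{X_1}V_{X_2}=0$. This relation determines the tree. ∎

By Lemma 2.1(a), the integral spans of corresponding sides agree as well, so $G(\beta)=G'(\beta')$. By (2.1), $E_X=E'_{X'}$.

For a vertex $i$ of a piece $R$, let $V(i)$ be the sum of the $V_{X_j}$ with $i\in\beta_j$.

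**Proposition 4.3.** *If $R$ is rigid, so is $R'$. There is a graph isomorphism $i\mapsto i'$ from $R$ to $R'$, taking each $\beta_j$ to $\beta'_j$, and there are signs $\varepsilon_i$ such that*
$$v'_{i'}\in\varepsilon_iv_i+V(i)$$
*with integral coefficients. For each nonedge $il$ of $R$,*
$$e'_{i'l'}\equiv\varepsilon_i\varepsilon_le_{il}\pmod{\textstyle\sum_jE_{X_j}}.$$

The proof is in Appendix A. Stars are the pieces with five vertices and one hole. So stars correspond to stars, and prismatic pieces to prismatic pieces.

### 4.3. Prismatic pieces

**Proposition 4.4.** *Let $R=b\cup C$ and $R'=b'\cup C'$ be corresponding prismatic pieces.*

(a) *We have $w_b=\pm w'_{b'}$.*

(b) *The pieces have the same type, and $H(b)=H'(b')$. The bijection of holes extends to a bijection of lunes with $H(\ell)=H'(\ell')$ and $G(\partial\ell)=G'(\partial\ell')$.*

(c) *The two corners of $\ell$ can be matched with those of $\ell'$ so that matched classes have the same kernel on $G(\partial\ell)$. Matched classes agree up to sign on $H(\partial\ell)$. If they are nonzero there, they agree up to sign on $G(\partial\ell)$.*

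*Proof.* (a) The annihilator $L\subset E^*$ of $\sum E_{X_j}$ is spanned by the nonedges of $R$. Every belt in $R$ has diagonal $b$, since $K$ is not the octahedron. Hence $W\cap\Lambda^2L=w_b\wedge L$. As $\dim L\ge3$, this determines the line through $w_b$, and $w_b$ is primitive.

(b) For $h,h'\in H$, polarised evaluation of quadrics defines
$$[h,h']=\sum(h_ih'_j+h_jh'_i)\,w_{ij}\in E^*.$$
By (a), both structures give the same sets
$$Z=\{h\neq0:[h,h]\in\mathbb Qw_b\},\qquad T_h=\{h':[h,h']\in\mathbb Qw_b\}.$$
A vector lies in $Z$ exactly when $b$ is the only nonedge in its support. For such $h$, the space $T_h$ consists of the relations supported on $b$ and on those corners that are equal or adjacent to every corner in the support of $h$.

In type II, $Z$ consists of the nonzero points of the line $H(b)$, and $T_h=H(R)$ has dimension at least $k-1$. Every thin lune has $H(\ell)=H(b)$.

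In type I, call a corner $c$ *flat* if $H(b\cup c)\ne0$. A thin lune has at most one flat corner. The lines in $Z$ are of two kinds.

- The line $H(\ell)$ of a thin lune without flat corners. It lies in no other lune, and $\dim T_h=1$.
- The line $H(b\cup c)$ of a flat corner. It lies in exactly the two lunes at $c$. Here $\dim T_h=2$ if both are thin, which forces $k\geq4$, and $\dim T_h=1$ otherwise.

So $\dim T_h<k-1$ in type I, and the types agree. In type I, suppose $h\in Z$ lies in $H(\ell)$ for exactly $\nu$ holes. The number of thin lunes with $H(\ell)=\mathbb Qh$ is then $2-\nu$ if $\nu>0$, and $\dim T_h$ if $\nu=0$. In either type the thin lunes can therefore be matched. For a thin lune, $G(\ell)$ is a circle determined by $H(\ell)$.

(c) Let $c,d$ be the corners of $\ell$. The two kernels are $G(b\cup d)$ and $G(b\cup c)$. The list of groups $G(\partial\ell)\cap G(\partial m)$, for $m\neq\ell$, consists of these two and $k-3$ copies of $G(b)=\bigcap_mG(\partial m)$. By (b), the pair of kernels is the same for $K'$. A character that is nontrivial on the identity component is determined up to sign by its kernel. ∎

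On a thin lune, each pole class is an isomorphism $G(\ell)\to\mathbb R/\mathbb Z$. So there the pole classes of $K$ and $K'$ also agree up to sign.

## 5. Main results

We keep the notation of Section 4. A *labelling* of an uncrossed belt is a signed bijection $a\mapsto u_a=\pm v_i$ from $\beta'$ to $\beta$ that preserves diagonals, together with classes $x_a\in V_X$ and $y_a\in V_Y$. We require, for all $a\in\beta'$ and both diagonals $a\bar a$:

(L1) $v'_a=u_a+x_a+y_a$;

(L2) $v'_a\odot v'_{\bar a}\equiv u_a\odot u_{\bar a}$ modulo $E_X+E_Y$;

(L3) $(u_a+x_a)(u_{\bar a}+x_{\bar a})=(u_a+y_a)(u_{\bar a}+y_{\bar a})=0$.

Given (L1), the two products in (L3) add up to zero, so it suffices to check one. By (L2) and Proposition 4.4(a), a labelling takes the poles of an adjacent prismatic piece of $K'$ to the corresponding poles of $K$.

**Lemma 5.1.** *Every uncrossed belt has a labelling.*

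*Proof.* Suppose $X$ is a hole of a rigid piece. Proposition 4.3 gives (L1) and (L2), with $y_a$ in the span of the other holes whose belts contain $a$. These belts do not contain $\bar a$. Hence $(u_a+x_a)(u_{\bar a}+x_{\bar a})=v'_av'_{\bar a}=0$.

Otherwise both adjacent pieces are prismatic, and their pole pairs are the two diagonals of $\beta$. Proposition 4.4(c), applied to both pieces, gives (L1). Proposition 4.4(a) gives (L2) up to sign. Restriction to $H(\beta)$ shows that the sign is correct, unless one of $u_a,u_{\bar a}$ vanishes on $H(\beta)$. In that case we may change the sign of that label.

Write the difference in (L2) as $e_X+e_Y$. The element
$$(u_a+y_a)\odot(u_{\bar a}+y_{\bar a})-u_a\odot u_{\bar a}-e_Y$$
lies in
$$(V_X\odot V)\cap(V_Y\odot V)=V_X\odot V_Y+(V_X\cap V_Y)\odot V.$$
So $\kappa=(u_a+y_a)(u_{\bar a}+y_{\bar a})$ is zero if $\lambda(\beta)$ has rank 3.

In rank 2 we get $\kappa=fu$ with $u\in H(\beta)^*$. Moving multiples of $f$ between the $x$'s and the $y$'s changes $u$ by an arbitrary combination of $u_a,u_{\bar a}$. We are done if these two are independent on $H(\beta)$.

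Suppose they are proportional. Then $u_a$ is isotropic for the form in Lemma 2.1(c), so it suffices to prove $\kappa u_a=0$. Proportionality means that the other diagonal $b$ is the pole pair of a piece of type II. Name the sides so that $X$ is its hole, lying in the lune $\ell$. Write $u_a=\pm v_c$, and let $m$ be the other lune at $c$.

Both factors of $\kappa$ vanish on $H(b\cup c)=H(b)$. On $H(\ell\cap\operatorname{st}c)$, the second factor equals $u_{\bar a}$, which vanishes there. On $H(m)$ the factors equal $v'_a$ and $v'_{\bar a}$. One of these vanishes, because $m'$ does not contain both corners of $\ell'$. Lemma 3.2 gives $\kappa v_c=0$. ∎

Fix labellings as constructed in this proof. For a piece $R$ and $a\in R'$, let $x_{a,j}\in V_{X_j}$ be the component given by the labelling of $\beta_j$, or zero if $a\notin\beta_j'$. Put
$$z_a=v'_a-\sum_jx_{a,j},\qquad\Delta_R=\sum_{a\in R'}z_a^2-\sum_{i\in R}v_i^2.$$
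On $H(X_j\cup\beta_j)$ we have $z_a=u_a$ for $a\in\beta'_j$, and $z_a=0$ for the other $a$. So $\Delta_R$ vanishes on this space, and $\Delta_RV_{X_j}=0$.

**Lemma 5.2.** *We have $z_az_{\bar a}=0$ for every nonedge $a\bar a$ of $R'$, and*
$$p_1(M')-p_1(M)=\sum_R\Delta_R.$$

*Proof.* Distinct holes annihilate each other, so for any $a,\bar a\in R'$,
$$z_az_{\bar a}=v'_av'_{\bar a}+\sum_j\big((v'_a-x_{a,j})(v'_{\bar a}-x_{\bar a,j})-v'_av'_{\bar a}\big).$$
For a nonedge, each summand vanishes. This follows from (L3) if both vertices lie on $\beta'_j$, and from nonadjacency otherwise.

Now take $\bar a=a$ and sum over the pieces containing $a$. For each belt,
$$(v'_a-x_a)^2+(v'_a-y_a)^2=(v'_a)^2+u_a^2.$$
There is one more piece than there are uncrossed belts containing $a$. So the sum is $(v'_a)^2+\sum_{\beta'\ni a}u_a^2$. The belt terms cancel against those in $\sum_R\sum_{i\in R}v_i^2$. ∎

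**Lemma 5.3.** *If $R$ is rigid or a star, then $\Delta_R=0$.*

*Proof.* We claim that there is a signed bijection $a\mapsto\hat u_a=\pm v_i$ from $R'$ to $R$ with
$$z_a=\hat u_a+\sum_{j:\,a\in\beta'_j}\hat x_{a,j},\qquad\hat x_{a,j}\in V_{X_j},$$
and with $\hat u_a\odot\hat u_{\bar a}=u_a\odot u_{\bar a}$ on the diagonals of each $\beta'_j$.

For a rigid piece this follows from Proposition 4.3 and (L2). For a star, the central classes agree up to sign by Proposition 4.2. On $H(R)$, condition (L2) gives $v'_av'_{\bar a}=u_au_{\bar a}$ as quadratic forms. All four factors are primitive there by Lemma 2.1(a), so unique factorisation proves the claim.

Fix a hole $X=X_j$, with belt $\beta$ and other side $Y$, and a diagonal $a\bar a$ of $\beta'$. Put $r_a=\hat u_a+\hat x_{a,j}$. Then
$$r_a\equiv\hat u_a\pmod{V_X},\qquad r_a\equiv u_a\pmod{V_Y}.$$
No other hole has this diagonal, so $r_ar_{\bar a}=z_az_{\bar a}=0$. Since distinct holes annihilate each other, it suffices to prove $r_a^2+r_{\bar a}^2=\hat u_a^2+\hat u_{\bar a}^2$. Note that $(\hat u_a,\hat u_{\bar a})$ is $\pm(u_a,u_{\bar a})$ or $\pm(u_{\bar a},u_a)$.

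Suppose $u_a=\varepsilon u_{\bar a}$ on $H(\beta)$ for a sign $\varepsilon$. Write $u_a-\varepsilon u_{\bar a}=x+y$ with $x\in V_X$, $y\in V_Y$. Then $\hat u_a-\varepsilon\hat u_{\bar a}=\pm(x+y)$, and $r_a-\varepsilon r_{\bar a}\equiv x\pm y$ modulo $V_X\cap V_Y$. Both classes have square $x^2+y^2$, as required.

Suppose there is no such $\varepsilon$. Since $\hat u$ and $u$ agree on $H(\beta)$, we must have $(\hat u_a,\hat u_{\bar a})=(u_a,u_{\bar a})$. So $r_a-u_a\in V_X\cap V_Y$, and likewise for $\bar a$. This settles rank 3.

In rank 2, write $r_a=u_a+\mu f$ and $r_{\bar a}=u_{\bar a}+\bar\mu f$. Then $f(\mu u_{\bar a}+\bar\mu u_a)=0$. On $H(\beta)$ the classes $u_a,u_{\bar a}$ are primitive and not equal up to sign, hence independent. Lemma 2.1(c) gives $\mu=\bar\mu=0$. ∎

For a prismatic piece, the labellings and Proposition 4.4 give the following.

$(\ast)$ On $H(\ell)$, the classes $z_a$ with $a\in\partial\ell'$ equal the $v_i$ with $i\in\partial\ell$, up to signs and a bijection taking poles to poles. The other $z_a$ vanish there.

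**Lemma 5.4.** *If $R$ is prismatic of type I, then $\Delta_R=0$.*

*Proof.* Since $\Delta_R$ annihilates the holes and $H(b)=0$, it suffices to prove $\Delta_Rv_c=0$ for each corner $c$. If $c$ is not flat, this follows from $(\ast)$ and Lemma 3.2.

Let $c$ be flat, with lunes $\ell,m$, and let $h$ be a primitive generator of $H(b\cup c)$. Its coordinates at the poles are $\pm1$, and $h_c\ne0$. As $h$ lies in $H'(\ell')\cap H'(m')$, the lunes $\ell',m'$ share a flat corner $c'$. Choose the sign of $z_{c'}$ so that $z_{c'}(h)=v_c(h)$. By $(\ast)$, the class $\omega_c=z_{c'}-v_c$ lies in $V^0$.

For another flat corner $d$, both $cd$ and $c'd'$ are nonedges. By (3.1),
$$0=z_{c'}z_{d'}=\omega_cv_d+\omega_dv_c.$$
The two terms lie in the distinct lines $H(b\cup d)$ and $H(b\cup c)$, so both vanish. Thus the linear functions representing $\omega_c$ agree at every corner except possibly $c$. They are therefore all equal, and $z_{c'}=v_c$.

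Choose signs so that $v_n,v_s,z_{n'},z_{s'}$ all take the value 1 on $h$. The class $\Delta_R$ is represented by the form
$$(z_{n'}-z_{s'})^2-(v_n-v_s)^2+\sum_{a\in C'\setminus c'}z_a^2-\sum_{d\in C\setminus c}v_d^2.$$
This form has $h$ in its kernel, and by $(\ast)$ it vanishes on $H(\ell)$ and $H(m)$. Apply Lemma 3.2. ∎

**Lemma 5.5.** *The sum of the $\Delta_R$ over all prismatic pieces of type II is zero.*

The proof is in Appendix B. We can now state the main results.

**Theorem 5.6.** *Let $M$ and $M'$ be quasitoric manifolds over simple 3-polytopes $P$ and $P'$, with $P$ flag. Every graded ring isomorphism $\varphi\colon H^*(M';\mathbb Z)\to H^*(M;\mathbb Z)$ takes $p_1(M')$ to $p_1(M)$.*

*Proof.* If $P$ is not the cube, apply Lemmas 5.2–5.5 and recall that $H^4(M;\mathbb Z)$ is torsion-free.

If $P$ is the cube, then so is $P'$, being flag with six facets. By Hasui's theorem [12, Theorem 1.3], every cohomology ring isomorphism between quasitoric manifolds over the 3-cube is induced by a homeomorphism. Homeomorphisms preserve rational Pontryagin classes, by Novikov's theorem. ∎

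**Theorem 5.7.** *Under the same assumptions, $\varphi$ is induced by a diffeomorphism $M\to M'$.*

*Proof.* We use the classification of Wall and Jupp [17, 14]; see also [18]. It applies to closed smooth simply connected oriented 6-manifolds with torsion-free cohomology and $H^3=0$. It states that a ring isomorphism preserving the orientation class, $w_2$ and $p_1$ is induced by a diffeomorphism.

Orient $M'$ so that $\varphi$ preserves the orientation class. The class $w_2$ is preserved because the cohomology is generated in degree two [2, Lemma 6.2]. The class $p_1$ is preserved by Theorem 5.6. ∎

## 6. Consequences and related problems

Every smooth complete toric threefold is quasitoric [2, §2.3]. This gives the following.

**Corollary 6.1.** *Let $M,M'$ be smooth complete toric threefolds, and suppose that the fan of $M$ is flag. Every graded isomorphism of their integral cohomology rings is induced by a diffeomorphism.*

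**Corollary 6.2.** *The family of quasitoric manifolds over flag simple $n$-polytopes is cohomologically rigid if and only if $n\le3$.*

*Proof.* The case $n=1$ is trivial, and $n=2$ follows from the classification in [16]. The case $n=3$ is Theorem 5.7. For $n\ge4$, there are quasitoric manifolds over the $n$-cube that have isomorphic cohomology rings and are not homotopy equivalent [11]. ∎

For a Pogorelov polytope there is a single piece, which is rigid and has no holes. Proposition 4.3 then gives the equivalence of characteristic pairs proved in [2]. That conclusion does not extend to all flag polytopes, as products of $\mathbb CP^1$ with Hirzebruch surfaces show.

We do not know whether cohomology isomorphisms preserve Pontryagin classes over all flag polytopes of dimension greater than three.

## Appendix A. Proof of Proposition 4.3

**Choice of lifts.** For a vertex in a hole $X_j$, use the lift from the proof of Proposition 4.2. These lifts span the functions supported on $X'_j$.

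For $i\in R$, say that $X_j$ *touches* $i$ if $i\in\beta_j$. In that case let $i_j$ be the vertex of $\beta_j$ opposite to $i$. Let $U_i$ be obtained from $K\setminus\operatorname{st}i$ by deleting the holes touching $i$. The set $U_i$ is connected, because $K\setminus\operatorname{st}i$ is connected and each deleted hole is attached to the rest only through $i_j$.

The only vertices of $U_i$ forming a diagonal with $i$ are the $i_j$. By rigidity, the neighbours of $i_j$ in $Y_j$ form a path in $U_i$, and they are its only neighbours in $U_i$. Hence $\xi_i$ is constant on the edges of $U_i$. Also $|U_i|\ge2$: this is clear if some hole touches $i$, and otherwise a single vertex of $K\setminus\operatorname{st}i$ would form a diagonal with $i$.

Choose $\tilde v_i$ so that $\xi_i$ vanishes on $U_i$. If $X_j$ does not touch $i$, this is the lift used for $\beta_j$ in Proposition 4.2. Therefore
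$$\tilde v_i\text{ vanishes on }X'_j\cup\beta'_j\quad\text{whenever }i\notin\beta_j.\tag{A.1}$$

**Products of lifts.** Let $il$ be a nonedge in $R$.

If it is not a diagonal, then $\tilde v_i\tilde v_l\in\operatorname{Sym}^2\Theta$ by Lemma 4.1(a). If $R$ has a hole, that hole does not touch both $i$ and $l$, so (A.1) and (i) give $\tilde v_i\tilde v_l=0$. If there are no holes, (ii) gives the same conclusion.

If $il$ is a diagonal of $\beta_j$, Lemma 4.1(b) gives $\tilde v_i\tilde v_l=g\in\operatorname{Sym}^2\Theta$ on the disc $Y'_j\cup\beta'_j$. If there is another hole, then $g=0$ by (A.1) and (i). Otherwise take a neighbour $k\in Y_j$ of $l$. We have just seen that $\tilde v_i\tilde v_k=0$, and $\tilde v_k$ is a nonzero function supported in $Y'_j$. So $\tilde v_i$ vanishes on a triangle of the disc, and again $g=0$.

In all cases, the supports of $\tilde v_i$ and $\tilde v_l$ within $R'$ are disjoint and nonadjacent.

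**The map $i\mapsto i'$.** Let $a\in R'$ lie in the support of $\tilde v_i$. The preceding results give $v'_av_l=0$ for all $l\in U_i$ other than the $i_j$. They also give $v'_av_{i_j}\in V_{X_j}V$, so $v'_av_{i_j}v_k=0$ for $k\in Y_j$.

Consider the triangles that meet $U_i$ and do not meet a hole touching $i$. Since $U_i$ is connected, these identities show that $v'_a$ is a single linear function on all such triangles. Their vertices are all the vertices of $K$ except $i$ and those in the holes touching $i$. Hence
$$v'_a\in\mathbb Qv_i+V(i).$$

By Lemma 2.1(a), $v_i$ and the vertex classes of these holes are part of an integral basis. In particular $v_i\notin V(i)$. Together with (A.1), this shows that some such $a$, which we call $i'$, satisfies
$$v'_{i'}\in\varepsilon_iv_i+V(i),\qquad\varepsilon_i\ne0.$$
All the coefficients are integers.

For a nonedge $il$ of $R$, the pair $i'l'$ is a nonedge. Expand $e'_{i'l'}-\varepsilon_i\varepsilon_le_{il}$. Each term lies in $\sum E_{X_j}$, except possibly the terms from a hole $X_j$ touching both $i$ and $l$. There is at most one such hole, and the sum of its terms lies in $E\cap(V_{X_j}\odot V)=E_{X_j}$. This proves the stated congruence.

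The nonedges of $R$ and those of $R'$ give integral bases of the same quotient $E/\sum E_{X_j}$. So $il\mapsto i'l'$ is a bijection of nonedges, and $\varepsilon_i\varepsilon_l=\pm1$.

A piece with a vertex adjacent to all its other vertices is a star, and neither $R$ nor $R'$ is a star. Thus every vertex of either piece lies in a nonedge of that piece. It follows that $\varepsilon_i=\pm1$ and that $i\mapsto i'$ is surjective. Since $|R|=|R'|$, it is a graph isomorphism.

By (A.1) it takes $\beta_j$ to $\beta'_j$. No two belts of $R'$ share a diagonal, since this holds in $R$. So $R'$ is not prismatic, and is therefore rigid. ∎

## Appendix B. Proof of Lemma 5.5

Let $R$ have type II. Choose signs so that $v_n,v_s,z_{n'},z_{s'}$ all take the value 1 on a generator $h_0$ of $H(b)$.

### Step 1. The poles contribute nothing

Put $y=v_n+v_s$ and $y'=z_{n'}+z_{s'}$. By $(\ast)$, the class $\omega=y'-y$ lies in $V^0$. In $A$ we have
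$$y'^2-y^2=(z_{n'}-z_{s'})^2-(v_n-v_s)^2.$$
The form on the right vanishes on each $H(\ell)$ and has $h_0$ in its kernel. By Lemma 3.2, $(2y\omega+\omega^2)v_c=0$ for every corner $c$.

Now $\omega v_c\in\mathbb Qh_0$, while $\omega(h_0)=0$ and $y(h_0)=2$. Thus $\omega v_c=0$ for all $c$, and $\omega=0$. Since $y^2=v_n^2+v_s^2$, and similarly for $y'$, we obtain
$$\Delta_R=\sum_{a\in C'}z_a^2-\sum_{c\in C}v_c^2.$$

### Step 2. The corners contribute signature defects

Let $\rho_i\in\mathbb Z^2$ be $\lambda_i$ modulo $\lambda_n$. Call a lune with corners $c,d$ *planar* if $\rho_c=\pm\rho_d$. This is equivalent to $\dim H(\partial\ell)=2$, so it is the same condition for $\ell'$. Planar lunes are holes.

Group the corners into maximal chains $\mathfrak c$ joined by planar lunes. Choose signs so that $\rho$ is constant on each chain. The class $v_{\mathfrak c}=\sum_{c\in\mathfrak c}v_c$ vanishes on every $H(\partial\ell)$. So we can write
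$$v_{\mathfrak c}=\bar v_{\mathfrak c}+\sum_jx_{\mathfrak c,j},\qquad\bar v_{\mathfrak c}\in V^0,\quad x_{\mathfrak c,j}\in V_{X_j}.$$
The corners in a chain are pairwise nonadjacent, so
$$\sum_{c\in C}v_c^2=\sum_{\mathfrak c}\bar v_{\mathfrak c}^2+\sum_{\mathfrak c,j}x_{\mathfrak c,j}^2.$$

Do the same for the $z_a$, using Lemma 5.2. By $(\ast)$, the same hole terms occur, up to sign. The $V^0$-components differ from the classes $\bar v'_{\mathfrak c'}$ constructed in $K'$ by elements of $\sum V_{X_j}$, and these annihilate $V^0$. Hence
$$\Delta_R=\sum_{\mathfrak c'}(\bar v'_{\mathfrak c'})^2-\sum_{\mathfrak c}\bar v_{\mathfrak c}^2.\tag{B.1}$$

Using (3.1), define a form on $V^0$ by $\omega\omega'=\langle\omega,\omega'\rangle h_0$. Its signature $\sigma$ is common to both structures. The space $V^0$ is spanned by the $\bar v_{\mathfrak c}$ and the classes $f$ of the planar holes. The latter lie in the radical, and modulo them the $\bar v_{\mathfrak c}$ satisfy the linear relations given by $\rho$.

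Orient $\mathbb Z^2$ so that $v_nv_iv_j=1/\det(\rho_i,\rho_j)$ for consecutive vertices $i,j$ of the link of $n$. A thin lune with consecutive corners $c,d$ contributes $v_cv_d=h_0/\det(\rho_c,\rho_d)$ to the product of the two adjacent classes $\bar v$.

For a nonplanar hole, with sides $X,Y$, there are unique decompositions $v_c=x_c+y_c$ and $v_d=x_d+y_d$ in $V_X\oplus V_Y$. This hole contributes
$$\kappa_\ell=-x_cx_d=y_cy_d=\frac{h_0}{\det(\rho_c,\rho_d)}.$$
To check the last equality, note first that $\kappa_\ell\in H(\partial\ell)=\mathbb Qh_0$. Then compute $\kappa_\ell v_n=-x_cv_dv_n$ from
$$-x_c=\sum_{i\in X}\frac{\det(\rho_i,\rho_d)}{\det(\rho_c,\rho_d)}\,v_i.$$

So we have obtained the intersection form of §2.4 for the sequence of chains. Put $\Gamma_\ell=\pi_0G(\partial\ell)$ and $t_\ell=t(\Gamma_\ell;v_c,v_d)$. Formula (2.2) becomes
$$\sum_{\mathfrak c}\bar v_{\mathfrak c}^2=3\sigma h_0+3\sum_\ell t_\ell\kappa_\ell,$$
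where $\ell$ runs over the nonplanar holes. If there is only one chain, both sides are zero. The product $t_\ell\kappa_\ell$ does not depend on the signs of $v_c,v_d$.

For the corners $a,\bar a$ of $\ell'$, choose signs and order so that $u_a=v_c$ and $u_{\bar a}=v_d$. Put $t'_\ell=t(\Gamma_\ell;v'_a,v'_{\bar a})$. The $V_X$-component of $v'_a$ is $x_c+x_a$. Condition (L3) reads
$$(x_c+x_a)(x_d+x_{\bar a})+y_cy_d=0,$$
so $\kappa'_\ell=\kappa_\ell$. Now (B.1) gives
$$\Delta_R=3\sum_\ell(t'_\ell-t_\ell)\,\kappa_\ell.\tag{B.2}$$

### Step 3. The defects cancel

Group the terms of (B.2), for all $R$ of type II, according to the piece $S$ on the other side of $\partial\ell$. If $S$ is rigid, the labelling is integral by Proposition 4.3, and $t'_\ell=t_\ell$.

Otherwise $S$ is prismatic with pole pair $\gamma=\{c,d\}$. Call a lune of $S$ *special* if its belt contributes a term to (B.2). This means that it is a hole, its belt has rank 3, and the piece beyond it has type II.

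Let $\gamma'=\{a,\bar a\}$, and choose signs so that $w_\gamma=w'_{\gamma'}$. By (L2), this agrees with the convention of Step 2, up to interchanging or negating both classes. Neither operation changes $t'_\ell$.

Let $n$ be a corner of a special lune of $S$. The group $\Gamma=G(\gamma\cup n)$ is finite cyclic and maps isomorphically onto $\Gamma_\ell$. So $t_\ell$ and $t'_\ell$ can be computed by restricting $v_c,v_d,v'_a,v'_{\bar a}$ to $\Gamma$. In particular, $t'_\ell-t_\ell$ is the same for two special lunes with a common corner.

Suppose that the other lune $m$ of $S$ at $n$ is not special. Its boundary has rank 3. We claim that one of $v'_a,v'_{\bar a}$ equals $\pm v_c$ or $\pm v_d$ on $G(\partial m)\supset\Gamma$. There are three cases.

- If $m$ is thin, all four classes are isomorphisms $G(m)\to\mathbb R/\mathbb Z$.
- If the piece beyond $m$ is rigid, apply Proposition 4.3.
- Otherwise the piece beyond $m$ is prismatic of type I, and $c,d$ are among its corners. One of $v_c,v_d$ is then nonzero on $H(\partial m)$, and Proposition 4.4(c) applies.

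After renaming and negating both classes if necessary, we may assume $v'_a=v_c$ on $\Gamma$. Since $w_\gamma=w'_{\gamma'}$, the element $e'_{\gamma'}-e_\gamma$ is an integral combination of the other $e_{ij}$. Each of these restricts to zero in the symmetric square of the character group $\widehat\Gamma$.

The cyclic group $\widehat\Gamma$ is generated by $v_c$, and multiplication by $v_c$ is an isomorphism $\widehat\Gamma\to\operatorname{Sym}^2\widehat\Gamma$. Hence $v'_{\bar a}=v_d$ on $\Gamma$, and $t'_\ell=t_\ell$.

Consequently, all terms belonging to $S$ vanish unless every lune of $S$ is special. In that remaining case $t'_\ell-t_\ell$ is constant, and all corners of $S$ have the same vector $\lambda$ up to sign. So some linear function equals 1 at $c$ and vanishes on the rest of $S$. Thus $v_c$ is a sum of classes from the holes of $S$. By uniqueness, these are the components $y_c$ of Step 2, one for each lune. Since $\kappa_\ell=y_cy_d=y_cv_d$, we get
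$$\sum_\ell\kappa_\ell=v_cv_d=0.$$
So the terms belonging to $S$ add up to zero in this case as well. ∎
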